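\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\title[Global $F$-splitting and the log anticanonical fibration]
{A short proof of global $F$-splitting for surfaces with an int-amplified endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yoshikawa proved that a normal projective surface in characteristic zero with an int-amplified endomorphism is of dense globally $F$-split type and of Calabi--Yau type. We give a shorter proof. One fibration, read off from the ramification divisor, replaces the equivariant minimal model program and the study of its outcomes.
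\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero. An endomorphism $f$ of a normal projective variety $X$ is \emph{int-amplified} when $f^*H-H$ is ample for some ample Cartier divisor $H$. The basic examples are the polarized endomorphisms, for which $f^*H\sim qH$ with $q>1$. Broustet and Gongyo \cite{BG} conjectured that a polarized endomorphism forces $X$ to be of Calabi--Yau type, and they settled the case of surfaces. Yoshikawa extended their conjecture and added an arithmetic counterpart.

\begin{conj}[{\cite[Conjectures 1.2 and 1.3]{Y19}}]
A normal projective variety over $k$ with an int-amplified endomorphism is of Calabi--Yau type and of dense globally $F$-split type.
\end{conj}

He has recently obtained the first assertion for $\Q$-Gorenstein complex varieties of any dimension \cite{Y26}. The second assertion includes the existence of ordinary reductions of abelian varieties. Our purpose is to give a simpler proof of the two-dimensional case of the conjecture, which is \cite[Theorem 1.4]{Y19}.

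\begin{thm}[Theorem \ref{main}]\label{intro-main}
Every normal projective surface over $k$ with an int-amplified endomorphism is of dense globally $F$-split type and of Calabi--Yau type.
\end{thm}

The proof in \cite{Y19} runs an equivariant minimal model program. It then treats separately Q-abelian surfaces, surfaces of Picard number one, ruled surfaces over elliptic curves, and two kinds of Mori fiber spaces over $\PP^1$. Each case draws on earlier structure theorems, and the last one requires a covering theorem. The Calabi--Yau property is deduced at the end from a theorem of Gongyo and Takagi \cite{GT}.

We work on $X$ itself. The largest totally invariant reduced divisor $T$ contains every curve of negative self-intersection. Hence the part of the ramification divisor $R_f$ outside $T$ has only nef components, and this leads quickly to the following result.

\begin{thm}[see Theorem \ref{structure}]\label{intro-structure}
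The pair $(X,T)$ is log canonical and $-(K_X+T)$ is semiample. Let $\pi\colon X\to Y$ be the associated fiber space. After iteration, $f$ descends to $Y$, and $R_f\geq\pi^*A$ for an effective ample Cartier divisor $A$ on $Y$.
\end{thm}

This already shows that $X$ is of Calabi--Yau type. In characteristic $p$, the inequality $R_f\geq\pi^*A$ makes $F$-splitting a local question on $Y$.

\begin{thm}[see Theorem \ref{gluing}]\label{intro-gluing}
Consider such a fiber space in characteristic $p\nmid\deg f$. If the complement of a totally invariant divisor in $X$ is $F$-split locally over $Y$, then $X$ is globally $F$-split.
\end{thm}

Indeed, Fujita's vanishing theorem glues the local splittings to a splitting with poles, and the trace of a high iterate of $f$ removes the poles. The local hypothesis comes down to the ordinarity of finitely many elliptic curves, or of one abelian or K3 surface.

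Besides standard facts on surfaces, Picard varieties and the Cartier operator, we quote four results: Meng's eigenvalue criterion, Fujita vanishing, the fact that numerically log canonical surface pairs are log canonical, and the existence of ordinary reductions in dimension at most two. They are stated in \S 2. We use no result of \cite{Y19}, \cite{Y26} or \cite{GT}, and no classification of surfaces with endomorphisms.

Several ideas come from earlier work. Absorbing the poles of a splitting into the ramification divisor by means of the trace is Yoshikawa's idea \cite[Theorem 4.1 and Lemma 4.4]{Y19}. So is the pigeonhole argument that produces a Cartier divisor \cite[Proposition 4.5]{Y19}. Kawakami and Totaro \cite{KT} combined the trace with Fujita vanishing. They also proved that an $F$-pure Fano variety with an int-amplified endomorphism of degree prime to $p$ is globally $F$-split, and Theorem \ref{intro-gluing} is a relative variant of this. The treatment of negative curves, and the division of $R_f$ into an invariant part and a remainder, follow Nakayama \cite{N02,N20}. Theorem \ref{intro-structure} overlaps with his structure theory; our point is that it has a short direct proof. Fibrations attached to the ramification divisor also appear in \cite{MZ}. Other sources are named where they are used.

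After the preliminaries of \S 2, we prove Theorem \ref{intro-structure} in \S 3 and Theorem \ref{intro-gluing} in \S 4. The two are combined in \S 5.

\medskip
\noindent{\bf Notation and Terminology.}
\begin{itemize}
\item Varieties are integral and defined over an algebraically closed field. We write $K(X)$ for the function field. A \emph{fiber space} is a morphism $\pi\colon X\to Y$ of normal projective varieties with $\pi_*\cO_X=\cO_Y$.
\item A subset $S$ is \emph{totally invariant} under $f$ if $f^{-1}(S)=S$. The zero divisor counts as reduced and totally invariant.
\item The ramification divisors of a separable finite endomorphism satisfy $R_{f^{n+1}}=R_{f^n}+(f^n)^*R_f$. Below we abbreviate $(f^n)^*$ to $f^{n*}$.
\item On a normal projective surface we use Mumford's pullback and intersection numbers for Weil divisors \cite{Sak}. The numerical classes form a finite-dimensional space, and the projection formula and the Hodge index theorem hold. Distinct curves that meet have positive intersection number.
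\item We follow \cite{KM} for log canonical (lc) pairs. A normal projective variety $X$ is of \emph{Calabi--Yau type} if $K_X+\Delta\sim_\Q0$ for some lc pair $(X,\Delta)$ with $\Delta\geq0$.
\end{itemize}

\section{Preliminaries}

\subsection{Frobenius splittings and traces}\label{splittings}
Let $X$ be a normal variety of characteristic $p>0$. An additive map $\theta\colon K(X)\to K(X)$ is \emph{$p^{-1}$-linear} if $\theta(a^pb)=a\theta(b)$. It is \emph{regular} on an open set $U$ if it preserves the sheaf $\cO_U$. Since $F_*\cO_X$ is coherent, we then have $\theta(\cO_X)\subset\cO_X(D)$ for an effective divisor $D$ supported outside $U$. If moreover $\theta(1)=1$, we call $\theta$ a \emph{splitting} of $U$ and say that $U$ is \emph{globally $F$-split}, or just \emph{$F$-split}. After rescaling, it is enough that $\theta(1)$ be a unit on $U$.

A variety covered by $F$-split open sets is \emph{$F$-pure}. This means that evaluation at $1$ is a surjection $\mathcal Hom(F_*\cO_X,\cO_X)\to\cO_X$, so an affine $F$-pure variety is $F$-split. Splittings descend along any extension of the ground field: compose with a linear retraction onto the smaller field.

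Let $\rho\colon X'\to X$ be a finite separable surjection of normal varieties. The field trace $\Tr_\rho$ maps $\rho_*\cO_{X'}(R_\rho)$ into $\cO_X$, because $R_\rho$ is the divisor of the different. A $p^{-1}$-linear map $\theta$ on $K(X')$ induces the $p^{-1}$-linear map $\theta^\rho=\Tr_\rho\circ\,\theta\circ\rho^*$ on $K(X)$, and
\begin{equation}\label{trace}
\theta(\cO_{X'})\subset\cO_{X'}(R_\rho)\quad\Longrightarrow\quad\theta^\rho\text{ is regular on }X.
\end{equation}
If $\theta(1)=1$, then $\theta^\rho(1)=\deg\rho$. In particular, $F$-splitting descends along $\rho$ when $p\nmid\deg\rho$.

\subsection{Reduction modulo $p$}
Finitely many varieties, morphisms and divisors over $k$ have a model over a finitely generated $\Z$-subalgebra $\Lambda\subset k$. For a closed point $s\in\Spec\Lambda$, a subscript $s$ denotes the geometric fiber. A normal projective variety $X$ is of \emph{dense globally $F$-split type} if $X_s$ is $F$-split for a dense set of $s$. This does not depend on the model, so we enlarge $\Lambda$ freely.

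An elliptic curve, abelian surface or K3 surface in characteristic $p$ is \emph{ordinary} exactly when the Cartier operator is nonzero on its regular forms of top degree.

\begin{thm}[Ogus, Joshi--Rajan, Bogomolov--Zarhin]\label{ordinary}
Given finitely many elliptic curves, abelian surfaces and K3 surfaces over $k$, there is a dense set of $s$ at which all of them have ordinary reduction.
\end{thm}

\begin{proof}
Over a number field, an abelian or K3 surface has ordinary reduction at a set of primes of density one, after a finite extension of the field. See \cite[2.7--2.9]{Og} and \cite[Theorem 0.1]{BZ}, and also \cite[Theorem 6.6.2]{JR}. For an elliptic curve $E$, apply this to $E\times E$. Density one is preserved by finite extensions and finite intersections. Finally, every nonempty open subset of $\Spec\Lambda$ has a point with values in a number field, and contains almost all reductions of that point. Apply the number field case to the fibers over this point.
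\end{proof}

\subsection{Int-amplified endomorphisms}
We shall use the following three results.

\begin{thm}\label{quoted}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 3.3]{Men})} A surjective endomorphism $f$ of a projective variety $X$ over $k$ is int-amplified if and only if all eigenvalues of $f^*$ on $N^1(X)_{\mathbb R}$ have modulus greater than one.
\item \textup{(\cite[Theorem 1]{Fjt})} Let $\mathcal K$ be a coherent sheaf on a projective variety in any characteristic. There is an ample Cartier divisor $L$ such that $H^1(\mathcal K(D))=0$ for every Cartier divisor $D$ with $D-L$ nef.
\item \textup{(\cite[Proposition 3.5]{Fjn})} Let $S$ be a reduced divisor on a normal surface $X$ over $k$. If all log discrepancies of $(X,S)$, computed with Mumford's pullback, are nonnegative, then $K_X+S$ is $\Q$-Cartier and $(X,S)$ is lc.
\end{enumerate}
\end{thm}

If an int-amplified endomorphism over $k$ descends along a fiber space $\pi$, then the induced endomorphism is int-amplified. This follows from (1), as $\pi^*$ is injective on $N^1$.

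\begin{lem}\label{growth}
In any characteristic, let $f$ be an endomorphism of degree $d$ of a normal projective variety $X$, and let $H$ be a Cartier divisor with $H$ and $f^*H-H$ ample.
\begin{enumerate}
\item For ample Cartier divisors $A$ and $L$, the divisor $f^{n*}A-L$ is nef for $n\gg0$.
\item If $\dim X=2$, then $D\cdot f^{n*}H=o(d^n)$ for every effective divisor $D$.
\item If $\dim X=2$ and a curve $C$ satisfies
\begin{equation}\label{star}
f^{-n}(f^n(C))=C\quad\text{for all }n\geq1,
\end{equation}
then the ramification index of $f^n$ along $C$ tends to infinity. Condition \eqref{star} holds for each component of a totally invariant divisor.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $c>1$ with $f^*H-cH$ nef. Then $f^{n*}H-c^nH$ is nef for all $n$. This gives (1), since $A-\varepsilon H$ is ample for small $\varepsilon>0$. On a surface it also gives
\[
c^n\,H\cdot f^{n*}H\leq(f^{n*}H)^2=d^nH^2.
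\]
Now (2) follows, since $|mH-D|\neq\emptyset$ for some $m$.

In (3), write $f^{n*}C_n=e_nC$, where $C_n=f^n(C)$. Then
\[
e_n\,C\cdot f^{n*}H=d^n\,C_n\cdot H\geq d^n,
\]
so $e_n\to\infty$ by (2). The last assertion holds because $f$ permutes the components of a totally invariant divisor.
\end{proof}

For a normal projective variety $X$ over $k$, the Picard variety $\Pic^0(X)$ is an abelian variety. For each abelian subvariety $B$, the Poincar\'e bundle gives a morphism $\alpha_B\colon X\to B^\vee$ whose pullback on $\Pic^0$ is the inclusion of $B$. A morphism from $X$ to an abelian variety is determined up to translation by its pullback on $\Pic^0$.

\begin{lem}\label{picard}
If $f$ is an int-amplified endomorphism of a normal projective variety $X$ over $k$, then $f^*-1$ is bijective on $\Pic(X)_\Q$.
\end{lem}

\begin{proof}
It is bijective on $N^1(X)_\Q$ by Theorem \ref{quoted}(1), so it suffices to show that it is an isogeny of $\Pic^0(X)$. Otherwise it kills an abelian subvariety $B\neq0$, and $\alpha_B\circ f$ is a translate of $\alpha_B$. The pullback of an ample class by $\alpha_B$ is then a nonzero element of $N^1(X)$ fixed by $f^*$, which is impossible.
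\end{proof}

\section{The log anticanonical fibration}

Throughout this section, $X$ is a normal projective surface over $k$, and $f$, $d$, $H$ are as in Lemma \ref{growth}. For a totally invariant reduced divisor $S$, let $P_n=R_{f^n}+S-f^{n*}S$. This is the effective divisor obtained from $R_{f^n}$ by deleting the components of $S$. It satisfies
\begin{equation}\label{logram}
K_X+S\sim f^{n*}(K_X+S)+P_n,\qquad P_n=\sum_{i=0}^{n-1}f^{i*}P_1.
\end{equation}

The first lemma is known; see \cite{Wah,BH,N23}. For int-amplified endomorphisms it follows from a degree count.

\begin{lem}\label{lc}
For every totally invariant reduced divisor $S$, the pair $(X,S)$ is lc. In particular, $K_X+S$ is $\Q$-Cartier.
\end{lem}

\begin{proof}
Let $a(E)$ denote the log discrepancy of a divisor $E$ with respect to $(X,S)$. By Theorem \ref{quoted}(3), it suffices to rule out $a(E)=-\delta<0$. Take a projective resolution $\mu\colon W\to X$ on which $E$ appears, and write $K_W+S_W=\mu^*(K_X+S)$. Choose an effective ample Cartier divisor $G$ on $X$ with $\mu^*G\geq S_W$. As $W$ is smooth, $a(E')\geq-\ord_{E'}(G)$ for every divisor $E'$ over $X$.

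Let $h\colon W_n\to W$ be the normalization of $W$ in the field extension given by $f^n$. There is a birational morphism $\mu_n\colon W_n\to X$ with $\mu\circ h=f^n\circ\mu_n$. If $E'$ has multiplicity $e>0$ in $h^*E$, then \eqref{logram} and the ramification formula for $h$ give
\[
a(E')=e\,a(E)-\ord_{E'}(\mu_n^*P_n)\leq-e\delta.
\]
Hence $\mu_n^*G\geq\delta h^*E$. Fix an ample divisor $L$ on $W$ and an integer $m$ with $|m\mu^*H-L|\neq\emptyset$. Since $h^*L$ and $\mu_n^*G$ are nef,
\[
\delta d^n\,E\cdot L\leq\mu_n^*G\cdot h^*L\leq m\,G\cdot f^{n*}H.
\]
For large $n$ this contradicts Lemma \ref{growth}(2).
\end{proof}

\begin{lem}[cf.\ \cite{N02}]\label{T}
There is a largest totally invariant reduced divisor $T$, and it contains every curve of negative self-intersection.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the set of curves satisfying \eqref{star}. The map $C\mapsto f(C)$ sends $\mathcal C$ injectively into itself. Ramification indices multiply along orbits, so by Lemma \ref{growth}(3) every orbit in $\mathcal C$ visits the components of $R_f$ infinitely often. By injectivity, every orbit is then a cycle through a component of $R_f$. Thus $\mathcal C$ is finite and is permuted by $f$. The sum $T$ of its members is totally invariant, and it is the largest such divisor by Lemma \ref{growth}(3).

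Suppose that $C^2<0$. On the finite-dimensional space of numerical classes we have $f^n_*f^{n*}=d^n$, and hence also $f^{n*}f^n_*=d^n$. Write $f^{n*}f^n_*C=bC+D$, where $D$ is effective and does not contain $C$. Then $D\equiv(d^n-b)C$. Intersecting with $C$ gives $d^n-b\leq0$, and intersecting with $H$ then gives $D=0$. So $C\in\mathcal C$.
\end{proof}

\begin{thm}[Theorem \ref{intro-structure}]\label{structure}
After replacing $f$ by an iterate, there are a fiber space $\pi\colon X\to Y$ and an int-amplified endomorphism $g$ of $Y$ with $\pi\circ f=g\circ\pi$, such that:
\begin{enumerate}
\item $-(K_X+T)\sim_\Q\pi^*N$ for an ample $\Q$-Cartier divisor $N$;
\item $R_f\geq\pi^*A$ for an effective ample Cartier divisor $A$;
\item if $\dim Y=2$, then $\pi$ is an open immersion on $X\setminus T$.
\end{enumerate}
When $Y$ is a point, we take $N=A=0$.
\end{thm}

\begin{proof}
Form the divisors $P_n$ with $S=T$. They increase with $n$, they are $\Q$-Cartier by Lemma \ref{lc}, and their components are nef by Lemma \ref{T}. We first construct $\pi$ and $g$ so that (3) holds, (2) holds for some iterate of $f$, and
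\begin{equation}\label{P1}
P_1=\pi^*A_1\quad\text{for an ample $\Q$-Cartier divisor }A_1.
\end{equation}
If $P_1=0$, let $Y$ be a point. Otherwise there are two cases.

\smallskip
\emph{Case 1: $P_n^2=0$ for all $n$.}
The components of all the $P_n$ form a set $\mathcal D$ of pairwise disjoint curves of self-intersection zero. They are numerically proportional by the Hodge index theorem. The set $\mathcal D$ is infinite. Otherwise its union $D$ satisfies $f^{-1}(D)\subset D$, and counting components shows that $D$ is totally invariant, contrary to the maximality of $T$.

We now use an argument of Totaro \cite{Tot}; see also \cite{BPS}. Choose distinct $C_0,C_1,C_2\in\mathcal D$ in the smooth locus of $X$. Let $B$ be the identity component of the kernel of $\Pic^0(X)\to\Pic^0(C_0^\nu)$, where $C_0^\nu$ is the normalization. If $B\neq0$, then $\alpha_B$ is nonconstant and contracts $C_0$. If $B=0$, choose positive integers $a_1,a_2$ such that the class of $a_1C_1-a_2C_2$ lies in $\Pic^0(X)$. This class is trivial on $C_0$, so it is torsion. Thus multiples of $C_1$ and $C_2$ span a base point free pencil, which again contracts $C_0$. In either case, let $\pi\colon X\to Y$ be the Stein factorization. Since $C_0^2=0$, the variety $Y$ is a curve.

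Each member of $\mathcal D$ is contracted by $\pi$ and has self-intersection zero, so it is the support of a fiber. This gives \eqref{P1}. As $\mathcal D$ is infinite, one of its members is a reduced fiber $\pi^*y$, which gives (2) with $A=y$. For every fiber $\Phi$ we have $P_1\cdot f_*\Phi=f^*P_1\cdot\Phi=0$. So $f$ maps fibers to fibers, and it descends to $Y$.

\smallskip
\emph{Case 2: $P_n^2>0$ for some $n$.}
Replace $f$ by an iterate so that $P_1^2>0$ and $f$ maps each component of $T$ to itself. By the Hodge index theorem, a curve $E$ with $P_1\cdot E=0$ has $E^2<0$, so it lies in $T$. In particular, $P_1$ has positive degree on each of its own components. An effective Cartier divisor with ample normal bundle is semiample \cite[Example 1.2.30]{Laz}. Hence $P_1$ defines a birational fiber space $\pi\colon X\to Y$. Each contracted curve $E$ lies in $T$ and satisfies $f(E)=E$. Therefore (3) holds and $f$ descends to an endomorphism $g$ of $Y$.

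By \eqref{logram} we have $P_n\cdot E=0$, so $P_n$ is disjoint from the contracted curves, and $\pi$ is an isomorphism near $\Supp P_n$. Thus $P_n=\pi^*A_n$ with $A_n=\pi_*P_n$. Here $A_1$ is ample, which gives \eqref{P1}, and $A_n=\sum_{i<n}g^{i*}A_1$.

Choose $r>0$ with $rA_1$ Cartier. Then every $A_n$ is $r$-torsion in $\Cl(Y)/\Pic(Y)$. The $r$-torsion subgroup of this quotient is finite, because $\Cl(Y)[r]$ and $\Pic(Y)/r\Pic(Y)$ are finite (see \cite[\S 2]{KT}). So $A=A_m-A_n$ is Cartier for some $m>n$. It is effective and ample, and $\pi^*A\leq R_{f^m}$. This gives (2).

\smallskip
It remains to deduce (1) from \eqref{P1}. By Lemma \ref{picard}, there is $N\in\Pic(Y)_\Q$ with $g^*N-N\sim_\Q A_1$. Its numerical class is the convergent sum $\sum_{i\geq1}(g^*)^{-i}A_1$ of ample classes, so $N$ is ample. By \eqref{logram}, the operator $f^*-1$ kills $K_X+T+\pi^*N$ in $\Pic(X)_\Q$. This class is therefore zero, again by Lemma \ref{picard}.
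\end{proof}

\section{Global $F$-splitting along an equivariant fibration}

Here the ground field has characteristic $p>0$. We fix a fiber space $\pi\colon X\to Y$ with $\dim X=2$, and int-amplified endomorphisms $f$ of $X$ and $g$ of $Y$ with $\pi\circ f=g\circ\pi$. We assume that $p$ does not divide $d=\deg f$.

\subsection{From local to global splittings}

\begin{thm}[Theorem \ref{intro-gluing}]\label{gluing}
Assume the following.
\begin{itemize}
\item[(a)] $R_f\geq\pi^*A$ for an effective ample Cartier divisor $A$ on $Y$.
\item[(b)] There are a totally invariant reduced divisor $S$ on $X$ and an open cover $\{V_i\}$ of $Y$ such that each $\pi^{-1}(V_i)\setminus S$ is $F$-split.
\end{itemize}
Then $X$ is globally $F$-split.
\end{thm}

\begin{proof}
We may take the cover to be finite. For some $m$, the splitting of each $\pi^{-1}(V_i)\setminus S$ maps $\cO_X$ into $\cO_X(mS)$ over $V_i$. So the image of
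\[
\pi_*\mathcal Hom(F_*\cO_X,\cO_X(mS))\longrightarrow\pi_*\cO_X(mS),\qquad\theta\longmapsto\theta(1),
\]
contains $\cO_Y$. Let $\mathcal E$ be the preimage of $\cO_Y$. We obtain an exact sequence of coherent sheaves
\[
0\to\mathcal K\to\mathcal E\to\cO_Y\to0.
\]
For $n\gg0$, Lemma \ref{growth}(1) and Theorem \ref{quoted}(2) give $H^1(Y,\mathcal K(g^{n*}A))=0$. Hence the section $1$ of $\cO_Y(g^{n*}A)$ lifts to $\mathcal E(g^{n*}A)$. The lift is a $p^{-1}$-linear map $\theta$ with
\[
\theta(1)=1,\qquad\theta(\cO_X)\subset\cO_X(mS+\pi^*g^{n*}A).
\]
For $n\gg0$ we also have $mS\leq R_{f^n}$ by Lemma \ref{growth}(3). Therefore
\[
mS+\pi^*g^{n*}A\leq R_{f^n}+f^{n*}R_f=R_{f^{n+1}}.
\]
By \eqref{trace}, the map $d^{-n-1}\theta^{f^{n+1}}$ is a splitting of $X$.
\end{proof}

\subsection{Fibrations over a curve}
Over a curve, condition (b) can be checked on a single fiber.

\begin{lem}\label{curve}
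Suppose that $Y$ is a curve, that $p>d$, and that some smooth fiber of $\pi$ is $\PP^1$ or an ordinary elliptic curve. Then condition \textup{(b)} holds.
\end{lem}

\begin{proof}
Smoothness and ordinarity are open conditions, so the geometric generic fiber is $\PP^1$ or an ordinary elliptic curve. It is thus $F$-split, and so is the generic fiber. By \S\ref{splittings}, $\pi^{-1}(V_0)$ is $F$-split for some nonempty open set $V_0$. Let $Z\subset Y\setminus V_0$ be the finite set of points having no neighborhood with $F$-split preimage. We claim that $g^{-1}(Z)\subset Z$.

Take $y'\notin Z$ and put $y=g(y')$. Let $\theta$ be a splitting over a neighborhood of $y'$. Its poles lie in other fibers. Choose $h\in K(Y)$ with $h(y')=1$ that vanishes to high order at the remaining points of $g^{-1}(y)$. Then $\psi=(\pi^*h)\,\theta$ is regular over a neighborhood of $g^{-1}(y)$. So $\psi^f$ is regular over a neighborhood $V$ of $y$, and $u=\psi^f(1)=\Tr_f(\pi^*h)$ lies in $\cO_Y(V)$.

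Choose $x'\in\pi^{-1}(y')$ such that $x=f(x')$ is a smooth point. Normal surfaces are Cohen--Macaulay, so $f$ is flat over $x$. Hence
\[
u(y)=\sum_{z\in f^{-1}(x)}m_z\,h(\pi(z)),
\]
where the local degrees $m_z$ are positive integers with sum $d$. Each $h(\pi(z))$ is $0$ or $1$, and $h(\pi(x'))=1$. Since $p>d$, we get $u(y)\neq0$. Thus $y\notin Z$, which proves the claim.

As $g$ is surjective and $Z$ is finite, $g^{-1}(Z)=Z$. So $S=\pi^{-1}(Z)$ is totally invariant. Condition (b) holds near each point outside $Z$ by definition, and near $z\in Z$ with the open set $V_0\cup\{z\}$.
\end{proof}

\section{Proof of the main theorem}

We need splittings in one more situation. Part (2) below is known from \cite{MS,Har}, and related statements for Calabi--Yau surfaces appear in \cite{GT}. Both parts follow from the standard method of taking an index one cover and a residue (cf.\ \cite{FT}).

\begin{prop}\label{trivial}
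Let $U$ be a normal surface over $k$.
\begin{enumerate}
\item Suppose that $U$ is projective, $\Delta$ is reduced, $(U,\Delta)$ is lc, and $K_U+\Delta\sim_\Q0$. Then $U_s$ is $F$-split for a dense set of $s$.
\item If $U$ is lc, then $U_s$ is $F$-pure for a dense set of $s$.
\end{enumerate}
\end{prop}

\begin{proof}
We show that, after enlarging $\Lambda$, the conclusion holds whenever certain varieties as in Theorem \ref{ordinary}, finite in number, are ordinary at $s$. In (2) we may therefore pass to the members of a finite open cover. So in (2) we assume that $U$ is affine with $K_U\sim_\Q0$, and we put $\Delta=0$. In both cases we must now split $U_s$.

The index one cover of $K_U+\Delta$ is \'etale in codimension one, so it preserves the hypotheses \cite[Proposition 5.20]{KM}. Splittings descend from it for large $p$ by \eqref{trace}. Hence we may assume that there is a rational $2$-form $\eta$ on $U$ with divisor $-\Delta$. On the minimal resolution $\mu\colon W\to U$, write its divisor as $-D$. Then $D$ is integral, it is effective by the negativity lemma, and $(W,D)$ is lc. So $D$ is reduced with at most nodes. After blowing up the nodes, we may assume that $D$ has simple normal crossings.

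Now reduce modulo $p$, omitting the subscript $s$, and let $\mathsf C$ be the Cartier operator on rational forms of top degree. The $p^{-1}$-linear map
\[
\theta(a)=\mathsf C(a\eta)/\eta
\]
is regular on $U$, because $\mathsf C$ preserves $\omega_U(\Delta)=\cO_U\,\eta$. Put $u=\theta(1)\in\cO(U)$.

Let $E$ be a component of $D$. In both cases $E$ is complete, and the residue $\eta_E$ of $\eta$ generates $\omega_E((D-E)|_E)$. So either $E\simeq\PP^1$ and $\eta_E=c\,dt/t$ with $c\neq0$, or $E$ is an elliptic curve and $\eta_E$ is a nonzero regular form. We require the elliptic components to be ordinary. Then $\mathsf C(\eta_E)\neq0$ for every $E$. The Cartier operator commutes with residues, so $\mathsf C(\eta_E)=(\mu^*u)|_E\,\eta_E$. Thus $\mu^*u$ is a nonzero constant on each component of $D$.

In case (1), $u$ is constant, so we are done if $D\neq0$. If $D=0$, then $W$ is the reduction of an abelian or K3 surface, and $u\neq0$ when it is ordinary.

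In case (2), $u$ is a unit near $\mu(D)$, so $U$ is $F$-pure there. Elsewhere $\mu$ is crepant, so $U$ has only rational double points. These are $F$-pure for $p>5$ \cite{Har}. Hence the affine surface $U$ is $F$-split.
\end{proof}

\begin{thm}[Theorem \ref{intro-main}]\label{main}
Every normal projective surface $X$ over $k$ with an int-amplified endomorphism $f$ is of dense globally $F$-split type and of Calabi--Yau type.
\end{thm}

\begin{proof}
Replace $f$ by an iterate and take $T$, $\pi\colon X\to Y$, $g$ and $A$ as in Theorem \ref{structure}. The pair $(X,T)$ is lc by Lemma \ref{lc}, and $|-m(K_X+T)|$ is base point free for some $m>0$. For a general member $\Gamma$, the pair $(X,T+\frac1m\Gamma)$ is lc by Bertini's theorem, and $K_X+T+\frac1m\Gamma\sim_\Q0$. So $X$ is of Calabi--Yau type.

If $Y$ is a point, then $X$ is of dense globally $F$-split type by Proposition \ref{trivial}(1). Otherwise, choose a model of all the data. After enlarging $\Lambda$, every reduction has characteristic $p>\deg f$ and fits the setting of \S 4, the divisor $T_s$ is reduced and totally invariant, and properties (2) and (3) of Theorem \ref{structure} persist. In particular, condition (a) of Theorem \ref{gluing} holds. It remains to check condition (b) for a dense set of $s$.

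If $Y$ is a curve, a general fiber $\Phi$ is smooth and satisfies $K_X\cdot\Phi=-T\cdot\Phi\leq0$. So $\Phi$ is rational or elliptic. Condition (b) follows from Theorem \ref{ordinary} and Lemma \ref{curve}.

If $Y$ is a surface, it is lc by Lemma \ref{lc} applied to $g$. By Proposition \ref{trivial}(2), $Y_s$ is covered by $F$-split open sets $V_i$ for a dense set of $s$. Each $\pi_s^{-1}(V_i)\setminus T_s$ is isomorphic to an open subset of $V_i$, so (b) holds with $S=T_s$.
\end{proof}

\begin{thebibliography}{BPS15}

\bibitem[BPS15]{BPS} F.~Bogomolov, A.~Pirutka, A.~Silberstein,
\textit{Families of disjoint divisors on varieties}, arXiv:1504.05534.

\bibitem[BZ09]{BZ} F.~Bogomolov, Yu.~Zarhin,
\textit{Ordinary reduction of K3 surfaces}, Cent. Eur. J. Math. \textbf{7} (2009), 206--213.

\bibitem[BG17]{BG} A.~Broustet, Y.~Gongyo,
\textit{Remarks on log Calabi--Yau structure of varieties admitting polarized endomorphisms}, Taiwanese J. Math. \textbf{21} (2017), 569--582.

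\bibitem[BH14]{BH} A.~Broustet, A.~H\"oring,
\textit{Singularities of varieties admitting an endomorphism}, Math. Ann. \textbf{360} (2014), 439--456.

\bibitem[Fjn12]{Fjn} O.~Fujino,
\textit{Minimal model theory for log surfaces}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 339--371.

\bibitem[FT11]{FT} O.~Fujino, S.~Takagi,
\textit{On the $F$-purity of isolated log canonical singularities}, arXiv:1112.2383.

\bibitem[Fjt83]{Fjt} T.~Fujita,
\textit{Vanishing theorems for semipositive line bundles}, Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983, 519--528.

\bibitem[GT16]{GT} Y.~Gongyo, S.~Takagi,
\textit{Surfaces of globally $F$-regular and $F$-split type}, Math. Ann. \textbf{364} (2016), 841--855.

\bibitem[Har98]{Har} N.~Hara,
\textit{Classification of two-dimensional $F$-regular and $F$-pure singularities}, Adv. Math. \textbf{133} (1998), 33--53.

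\bibitem[JR01]{JR} K.~Joshi, C.~S.~Rajan,
\textit{Frobenius splitting and ordinarity}, arXiv:math/0110070.

\bibitem[KT23]{KT} T.~Kawakami, B.~Totaro,
\textit{Endomorphisms of varieties and Bott vanishing}, arXiv:2302.11921.

\bibitem[KM98]{KM} J.~Koll\'ar, S.~Mori,
\textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

\bibitem[Laz04]{Laz} R.~Lazarsfeld,
\textit{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[MS91]{MS} V.~B.~Mehta, V.~Srinivas,
\textit{Normal $F$-pure surface singularities}, J. Algebra \textbf{143} (1991), 130--143.

\bibitem[Men20]{Men} S.~Meng,
\textit{Building blocks of amplified endomorphisms of normal projective varieties}, Math. Z. \textbf{294} (2020), 1727--1747.

\bibitem[MZ24]{MZ} S.~Meng, G.~Zhong,
\textit{Kawaguchi--Silverman conjecture for int-amplified endomorphism}, arXiv:2408.00566.

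\bibitem[Nak02]{N02} N.~Nakayama,
\textit{Ruled surfaces with non-trivial surjective endomorphisms}, Kyushu J. Math. \textbf{56} (2002), 433--446.

\bibitem[Nak20]{N20} N.~Nakayama,
\textit{On the structure of normal projective surfaces admitting non-isomorphic surjective endomorphisms}, preprint RIMS-1934, 2020.

\bibitem[Nak23]{N23} N.~Nakayama,
\textit{Singularity of normal complex analytic surfaces admitting non-isomorphic finite surjective endomorphisms}, Osaka J. Math. \textbf{60} (2023), 403--489.

\bibitem[Ogu82]{Og} A.~Ogus,
\textit{Hodge cycles and crystalline cohomology}, Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982, 357--414.

\bibitem[Sak84]{Sak} F.~Sakai,
\textit{Weil divisors on normal surfaces}, Duke Math. J. \textbf{51} (1984), 877--887.

\bibitem[Tot00]{Tot} B.~Totaro,
\textit{The topology of smooth divisors and the arithmetic of abelian varieties}, Michigan Math. J. \textbf{48} (2000), 611--624.

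\bibitem[Wah90]{Wah} J.~Wahl,
\textit{A characteristic number for links of surface singularities}, J. Amer. Math. Soc. \textbf{3} (1990), 625--637.

\bibitem[Yos19]{Y19} S.~Yoshikawa,
\textit{Global $F$-splitting of surfaces admitting an int-amplified endomorphism}, arXiv:1911.01181.

\bibitem[Yos26]{Y26} S.~Yoshikawa,
\textit{Construction of log Calabi--Yau boundaries from int-amplified endomorphisms}, arXiv:2610.09437.

\end{thebibliography}
\end{document}
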